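# Critical polarization of trapped spin-imbalanced Fermi gases in one-dimensional optical lattices: exact limits and bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive Fermi gas in a one-dimensional optical lattice and a shallow trap has fully paired wings below a critical polarization $p_c$. We determine the behavior of $p_c$ analytically, using the Bethe ansatz and the local density approximation. We prove that $0<p_c<\frac12(1+U^2/16)^{-1/4}$ at every interaction $U<0$ and every density. At fixed density, $p_c$ vanishes as $U^2$ at weak coupling and as $|U|^{-3/2}$ at strong coupling, and we obtain both prefactors. In the dilute limit, $p_c\to[1+4(1+U^2/16)^{1/4}]^{-1}$. This value is the supremum over all densities when $|U|$ is small, but it is exceeded at finite density when $|U|>61.2$ in units of the hopping.

## I. Introduction

Attractive fermions with unequal spin populations realize a Fulde-Ferrell-Larkin-Ovchinnikov state in one dimension. In a trap, this partially polarized phase is surrounded by fully paired wings below a critical polarization $p_c$ and by fully polarized wings above it. Orso [1] and Hu, Liu and Drummond [2] predicted this structure in the continuum, where $p_c\to1/5$ at low density. It was observed by Liao *et al.* [3].

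The lattice problem was studied by Heidrich-Meisner, Orso and Feiguin [4]. They combined density matrix renormalization group simulations with a numerical solution of the Bethe equations in the local density approximation (LDA). At the densities they considered, $p_c$ is a nonmonotonic function of $|U|$. They argued that it vanishes at large $|U|$ because the pairs become heavy. They also reported that $p_c$ is largest in the dilute limit, whose value they obtained numerically.

The homogeneous phase diagram is well established [5,6]. Cheng *et al.* [7,8] later derived expansions of its boundaries and of the low-density equation of state. The critical polarization of França *et al.* [9] concerns a different crossover, to a normal phase. We know of no analytic expression or proven bound for the lattice $p_c$.

Here we supply both. With unit hopping and effective density $\rho=N\sqrt V$, we show that

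$$
p_c\simeq\frac{K(k)}{8\pi\rho}\,U^2\quad(U\to0),\qquad 
p_c\simeq\frac{32\,I}{\pi\rho^2}\,|U|^{-3/2}\quad(U\to-\infty).
$$

In the first formula, written here for $\rho<16/\pi$, $K$ is a complete elliptic integral whose modulus is fixed by $\rho$. In the second, $I$ is a constant of the Heisenberg chain. We also prove an upper bound valid for all parameters, obtain the dilute limit in closed form, and find that this limit is not always the maximum.

Our inputs are those of the LDA in Ref. [4]: the zero-temperature Bethe equations and local equilibrium. The use of positive kernels follows Lieb and Wu [10]. The main new tool is a comparison principle for the two Fermi seas, Lemma 2.

Section II sets up the equations and their positivity properties. Section III treats the shell structure and then the critical polarization. Section IV discusses what remains open.

## II. Model, methods and set-up

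### A. Hamiltonian

We consider

$$
\mathcal H=-\sum_{i,\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+\mathrm{h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}+V\sum_i i^2n_i ,\qquad U<0 .
$$

The polarization is $p=(N_\uparrow-N_\downarrow)/N$. The effective density $\rho=N\sqrt V$ refers to the full symmetric trap, so the values quoted in Ref. [4] for a one-sided trap must be doubled. We use

$$
u=|U|/4,\qquad c=\sqrt{1+u^2},\qquad h_0=2(c-1),\qquad \tau_*=2(c-u).
$$

Here $2h_0$ is the binding energy of one pair.

### B. Bethe ansatz and local density approximation

#### 1. Homogeneous system

Let $\mu$ be the chemical potential and $h$ the field. Put $\nu=\mu+2u$ and $\tau=\nu+\tau_*$. Half filling is at $\nu=0$, and the threshold for adding a pair to the vacuum is at $\tau=0$.

We write $s=n_\uparrow-n_\downarrow$ and $n=s+2n_b$. Particle-hole symmetry gives $s(-\nu)=s(\nu)$ and $n(-\nu)=2-n(\nu)$, so it suffices to treat $\nu\le0$.

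Define

$$
a_j(x)=\frac{ju}{\pi(j^2u^2+x^2)},\qquad A_j(b,x)=\int_{-b}^b a_j(x-x')\,dx' .
$$

On $|x|<1$ let

$$
w=4\sqrt{1-x^2},\qquad \omega=2-\tfrac12w,\qquad \sigma=\frac1{\pi\sqrt{1-x^2}},
$$

and set $w=\sigma=0$ outside. A pair with rapidity $\lambda$ has bare momentum $2\kappa$, where $\kappa=\mathrm{Re}\arcsin(\lambda+iu)$, or equivalently $\lambda=\sin\kappa\sqrt{1+u^2/\cos^2\kappa}$. Its bare kinetic energy and density of states are

$$
\Omega=2\tau_*-a_1*w=4c-4\sqrt{c^2-\sin^2\kappa},\qquad 
\sigma_0=a_1*\sigma=\frac{\kappa'}\pi=\frac1\pi\mathrm{Re}\frac1{\sqrt{1-(\lambda+iu)^2}} .
$$

Since $c^2-\sin^2\kappa\ge c^2\cos^2\kappa$ and $|\sin\kappa|\le|\lambda|$,

$$
\Omega\le\frac4c(1-\cos\kappa),\qquad\text{and}\qquad \Omega\le2\omega\ \text{ on }[-1,1]. \tag{1}
$$

For $h\le h_0$ and $0\le\tau\le\tau_*$, unpaired fermions occupy only momenta $|k|<\pi/2$, because $\tau_*<2$. We can therefore use the variable $x=\sin k$. Let $-G$ and $-F$ be the dressed energies of unpaired fermions and pairs, and let $g=\max(G,0)$ and $f=\max(F,0)$. The dressed energy equations (Ref. [7], Eqs. (21) and (22)) read

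$$
G=\tau+h-h_0-\omega-a_1*f, \tag{2a}
$$
$$
F=2\tau-\Omega-a_1*g-a_2*f . \tag{2b}
$$

Here $G$ is defined on $[-1,1]$, and $g=0$ outside.

The Fermi seas are $|x|<q=\sin Q$ and $|\lambda|<B$. We denote their indicator functions by $1_q$ and $1_B$, and put $\bar1_B=1-1_B$. The root densities obey

$$
\sigma_1=\tfrac12\sigma-a_1*(\sigma_21_B),\qquad 
\sigma_2=\sigma_0-a_1*(\sigma_11_q)-a_2*(\sigma_21_B). \tag{3}
$$

Their integrals over the Fermi seas give, with $\kappa_B=\kappa(B)$,

$$
s=\frac Q\pi-\int_{-B}^BA_1(q,\cdot)\,\sigma_2,\qquad 
n_b=\frac{2\kappa_B}\pi-\int_{-q}^qA_1(B,\cdot)\,\sigma_1-\int_{-B}^BA_2(B,\cdot)\,\sigma_2 . \tag{4}
$$

The pressure is $P=\frac12\int g\sigma+\int f\sigma_0$. It is convex in $(\nu,h)$, with gradient $(n,s)$.

For $h\le h_0$, the region $\tau\le0$ is the vacuum. For $h>h_0$, the vacuum ends at $\tau=h_0-h$ and is followed by the fully polarized phase [6,7].

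#### 2. Trapped system

In the LDA, $h$ is uniform and $\nu=\nu_c-y^2$, where $y=\sqrt V\,i$. Thus

$$
\rho=\int n\,dy=\int_{-\infty}^{\nu_c}\frac{n(\nu,h)\,d\nu}{\sqrt{\nu_c-\nu}},\qquad 
\rho p=\int_{-\infty}^{\nu_c}\frac{s(\nu,h)\,d\nu}{\sqrt{\nu_c-\nu}} . \tag{5}
$$

At fixed $h$, the density $\rho$ is continuous and strictly increasing in $\nu_c$ wherever it is positive. Following Refs. [1,4], we define $p_c(U,\rho)$ as the value of $p$ at $h=h_0$.

### C. Positivity properties

We call a function *symmetric decreasing* if it is even and nonincreasing in $|x|$. Convolution preserves this property. Introduce

$$
\Gamma(x)=\frac1{4u\cosh(\pi x/2u)},\qquad \Lambda(x)=\frac1{4u\sinh(\pi x/2u)},\qquad R=a_1*\Gamma .
$$

The kernels $\Gamma$ and $R$ are positive and symmetric decreasing, and each has integral $1/2$. Fourier transformation gives $(1-R)^{-1}=1+a_2$ and $(1+a_2)*\Gamma=a_1$. In particular $R\le a_2$, and for bounded $\chi$,

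$$
|\chi|\le\Gamma*\psi+R*|\chi|\quad\Longrightarrow\quad|\chi|\le a_1*\psi . \tag{6}
$$

Put $\bar f=\max(-F,0)$. Applying $1-R$ to the pair equations turns Eqs. (2) and (3) into

$$
F=\nu+\Gamma*(w-g)-R*\bar f, \tag{7a}
$$
$$
G=h-\mathcal E+R*g,\qquad \mathcal E=\epsilon+\Gamma*\bar f, \tag{7b}
$$
$$
\sigma_2=\Gamma*(\sigma-\sigma_11_q)+R*(\sigma_2\bar1_B), \tag{7c}
$$
$$
\sigma_1=S+R*(\sigma_11_q),\qquad S=\Delta+\Gamma*(\sigma_2\bar1_B). \tag{7d}
$$

Here $\epsilon=2u-\frac12w+R*w$ and $\Delta=\frac12\sigma-R*\sigma$ are the familiar half-filling functions [6,11].

Let $\varphi$ be analytic off the real cuts $|t|\ge1$. Integrating $\Lambda(z-x)\varphi(z)$ around the cut strip $|\mathrm{Im}\,z|<u$ gives, for $|x|<1$,

$$
\varphi(x)-\Gamma*[\varphi(\cdot+iu)+\varphi(\cdot-iu)](x)=-i\int_{|t|>1}\Lambda(t-x)\,[\varphi(t+i0)-\varphi(t-i0)]\,dt .
$$

The choices $\varphi=-2\sqrt{1-z^2}$ and $\varphi=1/(2\pi\sqrt{1-z^2})$ yield

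$$
\epsilon=4\int_1^\infty\!\sqrt{t^2-1}\,[\Lambda(t-x)+\Lambda(t+x)]\,dt,\qquad 
\Delta=\frac1\pi\int_1^\infty\frac{\Lambda(t-x)+\Lambda(t+x)}{\sqrt{t^2-1}}\,dt . \tag{8}
$$

Hence $\Delta>0$, and $\epsilon$ is positive, even and strictly convex.

**Lemma 1.** *For $h\le h_0$ and $0\le\tau\le\tau_*$, Eqs. (2) and (3) have a unique solution. The functions $F$ and $G$ are even and strictly decreasing in $|x|$, and $\frac12w-g$ is symmetric decreasing. Moreover, $0<\sigma_1\le\frac12\sigma$ on $(-1,1)$, and $0<\sigma_2\le\sigma_0$.*

*Proof.* For given $g$, Eq. (7a) is a contraction for $F$ in the supremum norm, with constant $1/2$. Insert its solution in Eq. (2a), which then agrees with Eq. (7b), and take the positive part as the new $g$. By Eq. (6), a change $\delta g$ produces $|\delta F|\le a_1*|\delta g|$. Therefore $|\delta G|\le A_2(1,0)\|\delta g\|_\infty$, and the map on $g$ is a contraction.

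Suppose that $g$ and $\frac12w-g$ are symmetric decreasing. Iterating Eq. (7a) shows that $F$ is even and strictly decreasing in $|x|$, and Eq. (7b) gives the same for $G$. Equation (2a) shows that $\frac12w-G$ is symmetric decreasing and that $G(\pm1)<0$. The new $g$ thus has the assumed properties, and so does the fixed point.

The same iteration applies to the root densities. If $0\le\sigma_1\le\frac12\sigma$ on $[-q,q]$, then Eq. (7c) gives $\sigma_2>0$. The new $\sigma_1$ is positive by Eq. (7d) and is at most $\frac12\sigma$ by Eq. (3). Finally, Eq. (3) gives $\sigma_2\le\sigma_0$. ∎

## III. Results

### A. Fully paired wings

**Theorem 1.** *For every $U<0$ and $\rho>0$ we have $p_c>0$. The wings are fully polarized for $p>p_c$ and fully paired for $p<p_c$. For $0<p<p_c$, the shells met on going inward form an initial part of the sequence: fully paired, partially polarized, fully paired, band insulator.*

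*Proof.* The function $\int P(\nu_c-y^2,h)\,dy$ is convex, with gradient $(\rho,\rho p)$. Two profiles with the same $\rho$ therefore satisfy $(h-h')(p-p')\ge0$. At $h=h_0$ the profile is unique. Hence $p<p_c$ implies $h<h_0$, and $p>p_c$ implies $h>h_0$. In the latter case the wings are fully polarized.

Now let $h\le h_0$, and let $F^0$ solve Eq. (7a) with $g=0$. By uniqueness, $s=0$ exactly when

$$
h\le h_c(\nu)=\epsilon(0)+\Gamma*\bar f^{\,0}(0).
$$

The iteration shows that $F^0$ is continuous and strictly increasing in $\nu$. Hence $h_c$ decreases strictly on $[-\tau_*,0]$, as expected from Ref. [5]. Equation (2a) gives $h_c(-\tau_*)=h_0$.

For $h<h_0$, the polarized region is therefore a symmetric interval in $\nu$ that lies strictly inside $(-\tau_*,\tau_*)$. Particle-hole symmetry then gives the stated sequence. For $h=h_0$, the polarized region is all of $(-\tau_*,\tau_*)$, so $p_c>0$. ∎

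### B. Critical polarization

From now on $h=h_0$. Unless stated otherwise, $0<\tau\le\tau_*$.

#### 1. Upper bound

We first show that the bare Fermi energy of the unpaired fermions is at most half that of the pairs.

**Lemma 2.** *We have $q\le B$ and $2\omega(q)\le\Omega(B)$. Consequently $Q\le\kappa_B/\sqrt c$. In addition, $\tau\le\Omega(B)$.*

*Proof.* Put $m=a_1*f(q)=\tau-\omega(q)$ and $W=[\omega(q)-\omega]1_q$. Inside the Fermi sea, Eq. (2a) gives $g+a_1*f=m+W$. Outside it, $g+a_1*f\le m$, because $a_1*f$ is symmetric decreasing. Since $a_2=a_1*a_1$, Eq. (2b) yields

$$
F\ge2\tau-\Omega-m-a_1*W=\delta+2\omega(q)-\Omega-[a_1*W-a_1*W(q)], \tag{9}
$$

where $\delta=m-a_1*W(q)$.

The function $\frac12w-W$ is symmetric decreasing, and hence so is $-\frac12\Omega-a_1*W$. For $|x|\le q$, the last bracket in Eq. (9) is therefore at most $\frac12[\Omega(q)-\Omega(x)]$. With Eq. (1) we obtain

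$$
F\ge\delta+W\quad\text{on }[-q,q].
$$

Inserting this into the definition of $m$ gives $m\ge a_1*W(q)+\delta A_1(q,q)$, that is, $\delta\ge\delta A_1(q,q)$. Since $A_1<1$, it follows that $\delta\ge0$. Thus $F(q)\ge0$ and $q\le B$.

At $\lambda=B$, the bracket in Eq. (9) is nonpositive and $F=0$. This gives $2\omega(q)\le\Omega(B)$. At half filling the same holds with $B=\infty$.

Equation (1) now implies

$$
\sin\frac Q2\le \frac1{\sqrt c}\sin\frac{\kappa_B}2\le\sin\frac{\kappa_B}{2\sqrt c}.
$$

Finally, $g+a_1*f\le\tau$ gives $F\ge\tau-\Omega$, so $\Omega(B)\ge\tau$. ∎

**Theorem 2.** *For every $U<0$ and $\rho>0$,*

$$
p_c<\frac1{2\sqrt c}=\frac12\Big(1+\frac{U^2}{16}\Big)^{-1/4}. \tag{10}
$$

*Proof.* Since $0<A_j\le1$, Eq. (4) gives $s<Q/\pi$ and $n=s+2n_b\ge2\kappa_B/\pi$. Lemma 2 then yields $s/n<1/(2\sqrt c)$ for $\nu\le0$. For $\nu>0$ the ratio is smaller, by particle-hole symmetry. Integrating over the cloud gives Eq. (10). ∎

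The inequality is local, so it holds for any spin-independent trap. The next result shows that, as a bound uniform in $\rho$, it is within a factor $5/2$ of optimal at every $U$.

#### 2. Dilute limit

**Theorem 3.** *At fixed $U$ and as $\rho\to0$,*

$$
p_c=p_0+\frac{8\,p_0(1-p_0)}{3\pi^2u}\Big(c-4\sqrt c+\frac13\Big)\sqrt{2p_0\rho}+O(\rho),\qquad p_0=\frac1{1+4\sqrt c}. \tag{11}
$$

*In particular, $p_c>p_0$ at small $\rho>0$ whenever*

$$
|U|>U_*=4\Big[\big(2+\sqrt{11/3}\big)^4-1\Big]^{1/2}\approx61.2 .
$$

*Proof.* We have $\omega(q)\le\tau$ and $\Omega(B)\le2\tau$, so $q$ and $B$ are $O(\sqrt\tau)$. Near the origin, $\omega\simeq x^2$, $\Omega\simeq2\lambda^2/c^3$ and $\kappa\simeq\lambda/c$. On the Fermi seas, Eq. (2) becomes

$$
G=\tau-x^2-\frac1{\pi u}\int f+O(\tau^2),\qquad 
F=2\tau-\frac{2\lambda^2}{c^3}-\frac1{\pi u}\int\Big(g+\frac f2\Big)+O(\tau^2).
$$

To leading order, $\int g=\frac43\tau^{3/2}$ and $\int f=\frac83(c\tau)^{3/2}$. Put $\theta=\sqrt\tau/(\pi u)$. Up to relative errors $O(\tau)$,

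$$
q=\sqrt\tau\,\Big[1-\tfrac43c^{3/2}\theta\Big],\qquad B=c^{3/2}\sqrt\tau\,\Big[1-\tfrac13(1+c^{3/2})\theta\Big].
$$

To the same accuracy, Eq. (4) reads

$$
s=\frac q\pi\Big(1-\frac{2n_b}u\Big),\qquad n_b=\frac{2B}{\pi c}\Big[1-\frac cu\Big(s+\frac{n_b}2\Big)\Big].
$$

Therefore

$$
s=\frac{\sqrt\tau}\pi\Big[1-\Big(\tfrac43c^{3/2}+4\sqrt c\Big)\theta\Big],\qquad 
n_b=\frac{2\sqrt{c\tau}}\pi\Big[1-\Big(\tfrac43c^{3/2}+c+\tfrac13\Big)\theta\Big].
$$

Insert $\tau=\tau_c-y^2$, and use $\int\sqrt\tau\,dy=\frac\pi2\tau_c$ and $\int\tau\,dy=\frac43\tau_c^{3/2}$. This gives $\tau_c=2p_0\rho\,[1+O(\sqrt\rho)]$ and then Eq. (11). For $c\ge1$, the correction changes sign at $\sqrt c=2+\sqrt{11/3}$. ∎

The leading term describes two free Fermi seas, in which a pair has $2c$ times the atomic mass. It can also be extracted from the low-density equations of Ref. [7]. It gives $p_0=0.174$ at $U=-4$ and $p_0=0.143$ at $U=-8$.

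As a check, setting $c=1$ in Eq. (11) gives $\frac15(1-0.3646\sqrt\rho/u)$, in agreement with the continuum expansion of Ref. [1]. For $|U|>U_*$, the density dependence reported in Ref. [4] is reversed at small $\rho$.

#### 3. Strong coupling

At large $|U|$, pairs and empty sites form a Heisenberg antiferromagnet with exchange $J=4/|U|=1/u$ [12]. Let $\mathcal G(H)$ be the ground-state energy per site of $\sum_i(\mathbf S_i\cdot\mathbf S_{i+1}-HS_i^z)$, and let $M=-\mathcal G'$ be its magnetization. For $H\ge0$, the Bethe ansatz gives [13]

$$
\mathcal G=\tfrac14-\tfrac H2-\int\hat a_1\max(\hat F,0),\qquad \hat F=-H+2\pi\hat a_1-\hat a_2*\max(\hat F,0). \tag{12}
$$

A hat on a kernel means that $u=1$. One has $\mathcal G(0)=\frac14-\ln2$, and $\mathcal G=\frac14-\frac12|H|$ for $|H|\ge2$. Define

$$
\zeta(H)=\max\Big(\mathcal G(H)+\tfrac34,\,0\Big),\qquad I=\int_0^2\sqrt{\zeta(H)}\,dH .
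$$

On $[0,2]$, concavity gives $(1-\ln2)(1-\frac H2)\le\zeta\le\min(1-\ln2,\,1-\frac H2)$. Hence $0.73<I<1$.

**Theorem 4.** *Let $U\to-\infty$.*

*(a) If $\xi=\rho/\sqrt J$ is held fixed, then*

$$
\frac{p_c}{\sqrt J}\to\frac1{\pi\xi}\int\sqrt{\zeta(H_c+2\eta^2)}\,d\eta,\qquad\text{where}\quad \xi=\int[1-2M(H_c+2\eta^2)]\,d\eta \tag{13}
$$

*determines $H_c$.*

*(b) If $\rho/\sqrt J\to\infty$, and in particular at fixed $\rho$, then*

$$
p_c=\frac{32\,I}{\pi\rho^2|U|^{3/2}}\,[1+o(1)]. \tag{14}
$$

*Proof.* Set $\nu=-JH/2$ and $\lambda=u\ell$, and note that $u\tau_*=1+O(u^{-2})$. Since $\int w=2\pi$ and $\int g\le\frac43\tau_*^{3/2}$,

$$
u\,\Gamma*(w-g)(u\ell)=2\pi\hat\Gamma(\ell)+O(u^{-3/2}).
$$

Without the error term, Eq. (7a) for $uF(u\ell)$ is equivalent to the equation for $\hat F$ in Eq. (12). The contraction property gives $uF(u\ell)=\hat F(\ell)+O(u^{-3/2})$ uniformly. For $|x|\le1$ it follows that

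$$
u\,a_1*f(x)=\tfrac14-\tfrac H2-\mathcal G(H)+O(1/u). \tag{15}
$$

The condition $G(q)=0$ then becomes $u\,\omega(q)=\zeta(H)+O(1/u)$. Equation (4) gives $s=(Q/\pi)[1+O(1/u)]$.

Equation (15) also shows that $uP\to\frac14-\frac H2-\mathcal G$. By convexity, the derivatives converge almost everywhere. We conclude that

$$
\frac s{\sqrt J}\to\frac{\sqrt{\zeta(H)}}\pi\ \text{ uniformly},\qquad n\to1-2M(H). \tag{16}
$$

Particle-hole symmetry extends this to $H<0$.

For (a), put $y=\sqrt J\,\eta$ in Eq. (5). The second integral in Eq. (13) is continuous and strictly decreasing in $H_c<2$. The central field therefore converges, and dominated convergence gives Eq. (13).

For (b), recall that $n=0$ for $\nu\le-\tau_*$ and $n=2$ for $\nu\ge\tau_*$. Hence

$$
4\sqrt{\max(\nu_c-\tau_*,0)}\le\rho\le4\sqrt{\nu_c+\tau_*}.
$$

On the support of $s$ this implies $|16(\nu_c-\nu)-\rho^2|\le32\tau_*$. Put $\Sigma=\int s\,d\nu$. For any $U$ and $\rho^2>32\tau_*$, Eq. (5) gives

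$$
\frac{4\Sigma}{\rho\sqrt{\rho^2+32\tau_*}}\le p_c\le\frac{4\Sigma}{\rho\sqrt{\rho^2-32\tau_*}} . \tag{17}
$$

By Eq. (16), $\Sigma\simeq IJ^{3/2}/\pi$, and Eq. (14) follows. ∎

The exponent $3/2$ has a simple origin. At fixed $\rho$, the core becomes a band insulator. The excess fermions live in a rim whose relative width is of order $J/\rho^2$, and their density there is of order $\sqrt J$. Equation (17) also shows that $p_c\propto\rho^{-2}$ at high density for every $U$.

#### 4. Weak coupling

Let $n_0(\nu)=\frac2\pi\arccos(-\nu/2)$ be the density of free fermions, extended by $0$ and $2$ outside the band. Let $\rho_0(\nu_c)=\int n_0(\nu_c-y^2)\,dy$.

**Theorem 5.** *(a) At fixed $\rho\ne16/\pi$ and as $U\to0$,*

$$
p_c=\frac{U^2}{16}\,\frac{\rho_0'(\nu_c)}{\rho}\,[1+o(1)],\qquad\text{where }\rho_0(\nu_c)=\rho . \tag{18}
$$

*For $\rho<16/\pi$, the leading term is $U^2K(k)/(8\pi\rho)$, where $\rho=\frac{16}\pi[E(k)-(1-k^2)K(k)]$ and $K,E$ are the complete elliptic integrals. At $\rho=16/\pi$, $p_c=O(|U|)$.*

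*(b) There is a $U_1>0$ such that $p_c<p_0$ for all $\rho$ when $|U|<U_1$. In this range $\sup_\rho p_c=p_0<1/5$.*

Equation (18) is the Pauli response to the field $h_0\simeq U^2/16$. This field is itself of second order in $U$, so a separate argument is needed to justify that response. We start with a uniform estimate. Below, $C$ denotes a positive constant that is independent of $u$ and may change from line to line.

**Lemma 3.** *Let $u\le1/2$ and $b=\min(B,1)$. Then $G(0)\le2h_0\le2u^2$ and*

$$
s\le Cu^2/b\le2Cu^2/\sqrt\tau , \tag{19}
$$

*with an absolute constant $C$.*

*Proof.* Equation (7b) gives $G(0)\le h_0+\frac12G(0)$, which is the first claim. The second inequality in Eq. (19) follows from $\tau<2$ and, when $B\le1$, from $\tau\le\Omega(B)\le4B^2$.

If $B\le2u$, then $s\le\kappa_B/\pi\le B/2\le2u^2/B$. We may therefore assume $B\ge2u$. Equations (7b) and (7d) imply

$$
\int_0^q\mathcal E'\le G(0),\qquad s\le4\int_0^qS .
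$$

It remains to compare $S$ with

$$
\mathcal E'(x)=\epsilon'(x)+\int_B^\infty[\Gamma(\lambda-x)-\Gamma(\lambda+x)]\,|F'(\lambda)|\,d\lambda .
$$

First take $u\le x\le q$. For $\lambda\ge u$, we have $\Gamma(\lambda-x)-\Gamma(\lambda+x)\ge\frac12[\Gamma(\lambda-x)+\Gamma(\lambda+x)]$. The same holds for $\Lambda$ when $\lambda>1$. We treat the three parts of $S$ in turn.

- Differentiating Eq. (8) and integrating by parts gives $\Delta\le C\epsilon'$.
- The contribution of $|\lambda|>1$ to $S$ is at most $\Delta$, because $\sigma_2\le\sigma_0\le1/(\pi\sqrt{\lambda^2-1})$ and $\Gamma\le\Lambda$.
- For $B<\lambda<1$, differentiate Eq. (7a) and use $-(w-g)'\ge\omega'$ on $(0,1)$. This gives
$$
|F'(\lambda)|\ge\int_{\lambda-u}^\lambda[\Gamma(\lambda-t)-\Gamma(\lambda+t)]\,\omega'(t)\,dt\ge\frac{\lambda}{C\sqrt{1-\lambda+u}} .
$$
Since $\sigma_0\le C/\sqrt{1-\lambda+u}$, we obtain $\sigma_2\le C|F'|/b$.

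Together these give $S\le C\mathcal E'/b$ on $[u,q]$.

Now take $0\le x\le u$. For $t\ge b\ge2u$ we have $\Lambda(t-x)\le\Lambda(t/2)\le Cu/t^2$. Hence

$$
S(x)\le Cu\int_b^\infty\frac{dt}{t^2\sqrt{|1-t^2|}}\le\frac{Cu}b .
$$

Adding the two ranges yields $s\le C[G(0)+u^2]/b$. ∎

*Proof of Theorem 5(a).* Fix $\nu\in(-2,0)$, and put $x_F=\sqrt{1-\nu^2/4}$ and $v=4\pi x_F$. Constants may now depend on $\nu$.

*Step 1: limits of the dressed energies.* As $u\to0$, the kernels $\Gamma$ and $R$ tend to half a delta function, and $g\to0$. By the contraction property, $F$ converges uniformly to the solution of $F=\nu+\frac12w+\frac12\min(F,0)$. Thus $B\to x_F$, and $P$ tends to the free pressure. Convexity gives $n\to n_0$.

For fixed $|x|<x_F$, $\mathcal E(x)$ is exponentially small in $1/u$. Put $\gamma(x)=\liminf G(x)/h_0$. Equation (7b) gives $\gamma\ge1$, and also $\gamma(x)\ge1+\frac12\gamma(x')$ for $0\le x<x'<x_F$. Iterating and using $G\le2h_0$, we find

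$$
G(x)/h_0\to2\qquad(|x|<x_F). \tag{20}
$$

*Step 2: the edge of the pair sea.* By Eqs. (7a) and (7c), the function $\chi_2=-F'-v\sigma_2$ satisfies

$$
\chi_2=\Gamma*\psi+R*(\chi_2\bar1_B),\qquad \psi=4\pi(x-x_F)\sigma+g'+v\sigma_11_q .
$$

Hence $|\chi_2|\le a_1*|\psi|$ by Eq. (6). By Lemma 3, the last two terms of $\psi$ have $L^1$ norm $O(u^2)$, so they contribute only $O(u)$. Also $\sigma_2\ge\frac12\Gamma*\sigma\ge1/C$ near $x_F$.

For any small $\eta>0$ and sufficiently small $u$, it follows that $|\chi_2|\le C\eta\,\sigma_2$ on $|\lambda-x_F|\le\eta$. Now

$$
\mathcal E'-vS=\epsilon'-v\Delta+\Gamma*(\chi_2\bar1_B).
$$

On $[0,q]$, everything except the contribution of $B<\lambda<x_F+\eta$ is exponentially small. Therefore $|\mathcal E'-vS|\le C\eta S+o(u^2)$ uniformly on $[0,q]$.

*Step 3: the unpaired sea.* The function $\chi_1=-G'-v\sigma_1$ obeys $\chi_1=\mathcal E'-vS+R*(\chi_11_q)$. We integrate its modulus over $[0,q]$ and use $\int_x^\infty R\le\min(1,2u/\pi x)$. This gives

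$$
\frac12\int_0^q|\chi_1|\le C\eta u^2+o(u^2)+\int_0^q(|G'|+v\sigma_1)\min\Big(1,\frac{2u}{\pi x}\Big)dx .
$$

The range $x\ge x_F/2$ contributes $O(u^3)$ to the last integral, by Lemma 3. On $[0,x_F/2]$, the integral of $|G'|$ is $o(u^2)$ by Eq. (20). The integral of $\sigma_1$ there is $O(u^3)$. Indeed, $\sigma_1\le S+a_2*(S1_q)$, where $S1_q$ has mass $O(u^2)$ and is exponentially small on $|x|\le\frac34x_F$.

Since $\int_0^q\chi_1=G(0)-vs/2$ and $\eta$ is arbitrary,

$$
\frac s{h_0}\to\frac1{\pi x_F}=n_0'(\nu).
$$

*Step 4: the trap integral.* The convergence $n\to n_0$ implies that $\nu_c$ tends to its free value. By Eq. (19), $s/h_0\le C(\tau_*-|\nu|)^{-1/2}$ with an absolute constant.

The integrand of $\rho p_c/h_0$ in Eq. (5) is then bounded in $L^{3/2}$, unless the limit of $\nu_c$ is $2$. That exception is $\rho=\rho_0(2)=16/\pi$. Uniform integrability gives Eq. (18). For $\nu_c=4k^2-2<2$, direct integration gives $\rho_0'=2K(k)/\pi$ and the stated expression for $\rho$.

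In the exceptional case, combine Eq. (19) with $s\le Q/\pi\le\sqrt\tau/2$. This yields $s\le Cu$, and hence $p_c\le Cu/\rho$. ∎

*Proof of Theorem 5(b).* We show that $s/n<p_0$ locally. Put $\beta=B/u$.

Suppose first that $\beta\ge L$. Since $n\ge2\kappa_B/\pi\ge b/C$, Lemma 3 gives $s/n\le C\max(L^{-2},u^2)$. Fix $L$ so that $CL^{-2}<1/6$. For small $u$ we then have $s/n<1/6<p_0$.

Now let $\beta\le L$, $r=2\sqrt c$ and $\bar q=\sin(\kappa_B/\sqrt c)$. By Lemma 2, $q\le\bar q\le B$. Since $\sigma_1>0$, replacing $q$ by $\bar q$ in the first formula of Eq. (4) gives an upper bound on $s$.

Put $\alpha=A_1(B,0)=\frac2\pi\arctan\beta$. Using $A_1(B,x)\le\alpha$ and $r\ge2$ in Eq. (4), we obtain

$$
\Big(1-\frac\alpha r\Big)(n_b-rs)\ge\int_{-B}^B\Big[2A_1(\bar q,\lambda)-A_2(B,\lambda)-\frac\alpha2\Big]\sigma_2\,d\lambda .
$$

The kernel $2a_1-a_2=6u^3/[\pi(u^2+x^2)(4u^2+x^2)]$ is symmetric decreasing. Hence $2A_1(B,\lambda)-A_2(B,\lambda)$ takes its minimum over $[-B,B]$ at $\lambda=B$. The bracket is thus at least

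$$
\frac2\pi(\arctan2\beta-\arctan\beta)-\frac{4(B-\bar q)}{\pi u}.
$$

The first term is at least $2\beta/[\pi(1+4L^2)]$. The second is $O(u^2\beta)$, because $\bar q=B[1-O(u^2)]$ when $B\le Lu$. For small $u$ the bracket is positive. Thus $n_b>2\sqrt c\,s$, which is equivalent to $s/n<p_0$.

Particle-hole symmetry covers $\nu>0$, and Theorem 3 identifies the supremum. ∎

## IV. Summary and discussion

At every effective density, the critical polarization is positive and vanishes in both limits of the interaction. The nonmonotonic behavior found numerically in Ref. [4] therefore holds at all densities. Its two sides are given by Eqs. (18) and (14). At strong coupling, the crossover from $p_c\propto|U|^{-1/2}$ in a dilute cloud to $p_c\propto|U|^{-3/2}$ in a dense one is described by the Heisenberg scaling function of Eq. (13).

The largest critical polarization available at a given $U$ lies between $p_0$ and $\frac12(1+U^2/16)^{-1/4}$. It equals $p_0$ at weak coupling and exceeds $p_0$ for $|U|>61.2$.

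These results concern the LDA, that is, shallow traps with many particles. They do not describe the finite-size effects seen in the simulations of Ref. [4]. We have not computed $U_1$, and we have not shown that $p_c(U)$ has only one maximum. Theorems 2 and 5 give $p_c<1/5$ for $|U|\ge24.7$ and for $|U|<U_1$. We expect this bound to hold in between as well, but have not proved it.
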